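\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\bU}{\overline{\mathsf U}}
\newcommand{\bD}{\overline{\mathsf D}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\WG}{\mathrm{WG}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Food webs with acyclic invasion graphs]{Classifying the Lotka--Volterra food webs\\ with acyclic invasion graphs}
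\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spaak and Schreiber asked which food-web topologies guarantee an acyclic invasion graph. We give a complete answer for Lotka--Volterra systems with negative self-interactions. The invasion graph of a connected food web is acyclic for all generic interaction strengths and all intrinsic growth rates if and only if the web is the intraguild predation triangle, the diamond, or a tree from one of four explicit families. On these trees the semiflow is gradient, however strong the interactions are. Every other tree reduces to one of ten obstructions with at most nine species, and it carries heteroclinic cycles for an open set of parameters, although all its interaction matrices are Volterra--Lyapunov stable. In particular, a web with two trophic levels excludes cycles exactly when it has no loop and no path through six species.
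\end{abstract}

\maketitle

\section*{Declarations}

\textbf{Use of generative AI.} The results and the text were produced by an AI system.

\medskip \textbf{Data availability.} No data are used. All computations are exact and can be checked by hand.

\section{Introduction}\label{sec:intro}

This paper concerns community assembly in the Lotka--Volterra system
\begin{equation}\label{eq:lv}\tag{LV}
\dot u_i=u_i\,r_i(\mathbf u),\qquad r_i(\mathbf u)=b_i+\sum_{j=1}^N a_{ij}u_j,\qquad i=1,\ldots,N,
\end{equation}
on $\R^N_{\ge0}$. The \emph{invasion graph} $\IG$ of Hofbauer and Schreiber \cite{HS} has the nonnegative equilibria as vertices. For distinct equilibria $\mathbf x,\mathbf y$ with supports $I,J$, it has the edge $\mathbf x\Rightarrow\mathbf y$ when
\begin{equation}\label{eq:edge}
r_j(\mathbf x)>0\ \text{ for } j\in J\setminus I,\qquad\text{and}\qquad r_i(\mathbf y)<0\ \text{ for } i\in I\setminus J.
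\end{equation}
With non-strict inequalities one obtains the \emph{weak graph} $\WG$ of \cite{BKLM}. If $\IG$ is acyclic, every sequence of invasions ends, and under the standing hypotheses of \cite{HS} permanence is decided by the signs of the invasion rates.

Bortolan, Kalita, Langa and Moura \cite{BKLM} proved acyclicity, for every $\mathbf b$, when $A=(a_{ij})$ is diagonally dominant in a generalized sense, or close to a diagonally symmetrizable stable matrix. Both criteria fail as soon as one predator--prey interaction is strong enough. For food webs one would like a condition that depends only on who eats whom. This is the problem of Spaak and Schreiber \cite{SS}, recalled in \cite{BKLM}: ``identifying food-web topologies that ensure acyclic invasion graphs is an important open problem''. We solve it for \eqref{eq:lv} in the setting of \cite{BKLM}, that is, with negative self-interactions and an arbitrary growth vector.

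A \emph{food web} $\cW$ is a directed graph on the species, without self-links and with at most one link between any two species. The link $i\to j$ means that $j$ eats $i$. The words \emph{path}, \emph{neighbor}, \emph{tree} and \emph{component} refer to the underlying undirected graph, and a cycle of that graph is called a \emph{loop}. Let $\cQ(\cW)$ be the set of matrices such that
\[
a_{ii}<0\ \text{ for all } i,\qquad a_{ji}>0>a_{ij}\ \text{ if } i\to j,\qquad a_{ij}=0\ \text{ if $i\ne j$ are not linked}.
\]
A matrix is \emph{generic} if its principal minors are nonzero, so that each support carries at most one equilibrium. If $\cW$ has no loop, every matrix in $\cQ(\cW)$ is generic.

\begin{definition}
A food web $\cW$ is \emph{qualitatively acyclic} if $\IG$ is acyclic for every generic $A\in\cQ(\cW)$ and every $\mathbf b\in\R^N$.
\end{definition}

Let $c$ be a species of a tree $T$. A \emph{branch at $c$} is a component of $T-c$. A path from $c$ into a branch spells a word: we write $\sU$ for a step up to a predator and $\sD$ for a step down to a prey. Put $\bU=\sU\sU\sU\cdots$ and $\bD=\sD\sD\sD\cdots$. A branch \emph{has type} $\omega$ if all words spelled in it are initial segments of the infinite word $\omega$. Branches of type $\bU$ or $\bD$ are \emph{straight}. Thus a branch of type $\sD\bU$ consists of a prey $m$ of $c$ together with any number of branches of type $\bU$ at $m$. A short branch may have several types, and a branch with one species is a \emph{leaf}.

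\begin{definition}\label{def:adm}
A tree is \emph{admissible} if it has a species $c$ with one of the following properties.
\begin{enumerate}[label={\bf (T\arabic*)}]
\item Every branch at $c$ has one of the types $\bD$, $\bU$, $\sD\sD\bU$, $\sU\sU\bD$.
\item Two of the four types $\bD$, $\bU$, $\sD\bU$, $\sU\bD$ can be chosen so that every branch at $c$ has one of them.
\item There is a neighbor $v$ of $c$ whose other neighbors are leaves. Either $c$ eats $v$ and the other branches at $c$ have type $\sD\bU$, or $v$ eats $c$ and the other branches at $c$ have type $\sU\bD$.
\item The species $c$ has exactly two neighbors. Consider the branches at these neighbors that do not contain $c$ and are not leaves. Either all of them are branches of type $\bU$ at predators of $c$, or all of them are branches of type $\bD$ at prey of $c$.
\end{enumerate}
\end{definition}

The \emph{triangle} is the intraguild predation web $R\to C\to P$, $R\to P$. The \emph{diamond} is the web $R\to C_1\to P$, $R\to C_2\to P$. We can now state the classification.

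\begin{theorem}\label{thm:main}
A food web is qualitatively acyclic if and only if each of its components is an admissible tree, the triangle, or the diamond. Moreover, for a tree $T$ the following holds.
\begin{enumerate}[label={\bf (\alph*)}]
\item If $T$ is admissible, then for all $A\in\cQ(T)$ and $\mathbf b\in\R^N$ the weak graph is acyclic and the semiflow of \eqref{eq:lv} is gradient with respect to its equilibria.
\item If $T$ is not admissible, then \eqref{eq:lv} has a heteroclinic cycle for all $(A,\mathbf b)$ in a nonempty open subset of $\cQ(T)\times\R^N$.
\end{enumerate}
\end{theorem}

In two natural situations the list becomes very short. A web has \emph{two levels} if no species has both a prey and a predator. A \emph{subdivision} of a web replaces some links $i\to j$ by food chains $i\to\cdots\to j$ through new species. An \emph{hourglass} is a tree with a species at which all branches are straight.

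\begin{corollary}\label{cor:main}
\begin{enumerate}[label={\bf (\alph*)}]
\item A web with two levels is qualitatively acyclic if and only if it has no loop and no path through six species.
\item All subdivisions of a web are qualitatively acyclic if and only if each of its components is an hourglass.
\item Qualitative acyclicity is preserved when all links are reversed.
\item Every tree with at most five species is qualitatively acyclic, and some trees with six species are not.
\end{enumerate}
\end{corollary}

To prove sufficiency we regard a cycle as a periodic sequence of equilibria. Each branch at $c$ then responds to the abundance of $c$ in a monotone way, either step by step or at the extreme values (Lemma~\ref{lem:branch}). On an admissible tree these responses force the abundance of $c$ to be constant, and induction applies. For necessity we construct cycles on ten small trees, show that cycles survive when a contraction is undone, and prove that a tree which cannot be reduced to one of the ten is admissible.

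The closest earlier results are the following. Matrices of food webs without loops are Volterra--Lyapunov stable, so all solutions converge to equilibria \cite{Takeuchi}. For such matrices the edges of $\IG$ are heteroclinic connections \cite{AKLS,BKLM}. Hofbauer, Kon and Saito \cite{HKS} studied the analogous sign-pattern question for permanence and settled it for generalized food chains. Their conjectured characterization was disproved in \cite{BH} by a heteroclinic cycle in a network with a loop. Assembly in trees where each consumer has a single resource was analyzed in \cite{HMS}. Two of our three examples with loops are versions of known cycles \cite{ML,Hofbauer94,SR}.

Section~\ref{sec:prelim} collects the reductions that we need. Section~\ref{sec:positive} proves acyclicity on admissible trees, and Section~\ref{sec:negative} shows that all other trees have cycles. Section~\ref{sec:loops} treats loops and completes the proofs. The ten cycles are listed in Appendix~\ref{sec:app}.

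\section{Exclusion cycles and reductions}\label{sec:prelim}

The \emph{resident matrix} of an equilibrium is the principal submatrix of $A$ on its support. A \emph{subweb} is obtained by deleting species and links.

\begin{lemma}\label{lem:perturb}
\begin{enumerate}[label={\bf (\alph*)}]
\item Let $A$ belong to the closure of $\cQ(\cW)$. If, for some $\mathbf b$, the graph $\IG$ has a cycle with nonsingular resident matrices, then $\cW$ is not qualitatively acyclic.
\item Subwebs of qualitatively acyclic webs are qualitatively acyclic. A web is qualitatively acyclic if all its components are.
\end{enumerate}
\end{lemma}
\begin{proof}
Under a small perturbation, an equilibrium with nonsingular resident matrix persists with the same support, and the inequalities \eqref{eq:edge} persist too. Generic matrices of $\cQ(\cW)$ are dense in its closure, which gives (a). A cycle of a subweb is a cycle of the whole web in which the deleted links have zero strength and the deleted species are absent, so (a) applies. Finally, the restriction of an edge of $\IG$ to a component is an edge or an equality.
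\end{proof}

Suppose that $\cW$ has no loop and $A\in\cQ(\cW)$. Working outwards from one species of each component, we find $h_i>0$ with $h_ia_{ij}=-h_ja_{ji}$ for $i\ne j$. With $H=\operatorname{diag}(h_i)$ the matrix $HA+A^{\mathsf T}H$ is negative definite, that is, $A$ is Volterra--Lyapunov stable. We use three known facts about such matrices.

\begin{proposition}\label{prop:known}
Let $A$ be Volterra--Lyapunov stable and let $\mathbf b\in\R^N$.
\begin{enumerate}[label={\bf (\alph*)}]
\item For each set $S$ of species, exactly one equilibrium $\mathbf x$ is \emph{saturated for $S$}, meaning that $\supp\mathbf x\subseteq S$ and $r_i(\mathbf x)\le0$ for all $i\in S$ \textup{\cite[Theorem~3.2.1]{Takeuchi}}.
\item Every edge of $\IG$ is realized by a heteroclinic solution \textup{\cite[Theorem~3.2]{BKLM}}.
\item If $\WG$ is acyclic, the semiflow is gradient with respect to its equilibria \textup{\cite[Corollary~2.11]{BKLM}}.
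\end{enumerate}
\end{proposition}

For a sequence $\mathbf x(t)$, $t\in\mathbb Z$, we write $r_i(t)=r_i(\mathbf x(t))$. Species $i$ is \emph{lost at $t$} if $x_i(t-1)>0=x_i(t)$. An \emph{exclusion cycle} is a nonconstant periodic sequence of equilibria such that $r_i(t)\le0$ whenever $i$ is lost at $t$. Every cycle of $\WG$ gives an exclusion cycle. Nothing is required of the species that enter. The entry condition is also unused in \cite[Theorem~2.3]{BKLM}, and a relation of the same kind defines acyclicity of violator spaces in \cite{GMRS}.

For constructions, the following variant is more convenient.

\begin{definition}\label{def:cert}
A \emph{certificate} for a tree $T$ consists of a matrix $A$ that satisfies the conditions of $\cQ(T)$ except that $a_{ii}=0$ is allowed, a vector $\mathbf b$, a set of \emph{core} species, and a nonconstant periodic sequence $\mathbf x(t)\in\R^N$ with these properties:
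\begin{enumerate}[label={\bf (\roman*)}]
\item a core species has $r_i(t)=0$ for all $t$, and $x_i(t)$ may have any sign;
\item any other species has $x_i(t)\ge0$ and $x_i(t)r_i(t)=0$, and $r_i(t)<0$ if it is lost at $t$;
\item for each $t$, the principal submatrix of $A$ on the \emph{residents}, that is, on the core species and the other species with $x_i(t)>0$, is nonsingular.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
If $T$ has a certificate, then $\IG$ has a cycle for all $(A,\mathbf b)$ in a nonempty open subset of $\cQ(T)\times\R^N$.
\end{lemma}
\begin{proof}
Add a large constant to each core coordinate and adjust $\mathbf b$ so that the rates are unchanged. We obtain an exclusion cycle with strict inequalities and nonsingular resident matrices. It persists under perturbation, so we may assume that $A\in\cQ(T)$. We may also assume that no absent species has rate zero at any equilibrium, since this excludes only finitely many hyperplanes of vectors $\mathbf b$.

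Suppose that $\IG$ is acyclic, and put $S=\supp\mathbf x(t-1)\cup\supp\mathbf x(t)$. Then $\mathbf x(t)$ is saturated for $S$. Any other equilibrium $\mathbf z$ with support in $S$ has $r_j(\mathbf z)>0$ for some $j\in S$, so there is an edge from $\mathbf z$ to the equilibrium saturated for $\supp\mathbf z\cup\{j\}$. By acyclicity, following such edges from $\mathbf x(t-1)$ leads to $\mathbf x(t)$. Over one period these paths form a nontrivial closed walk, a contradiction. Thus $\IG$ has a cycle, and this cycle persists under perturbation.
\end{proof}

An inner species of a path is a \emph{turn} if its two neighbors on the path are both its prey or both its predators. Let $m$ be a species of $T$ with exactly two neighbors $u,w$. To \emph{contract $m$ towards $u$}, we delete $m$, reverse the remaining links of $w$ if $m$ is a turn between $u$ and $w$, and then identify $w$ with $u$. This is a signed version of the bicontraction of matching theory. We say that $T$ \emph{reduces to} $T'$ if $T'$ arises from $T$ by a sequence of contractions and passages to subtrees.

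\begin{lemma}\label{lem:reduce}
\begin{enumerate}[label={\bf (\alph*)}]
\item A certificate yields a certificate, with the same core, for the tree obtained by reversing all links of one core species.
\item If $T$ reduces to a tree with a certificate, then $T$ has a certificate.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), replace $x_i$ by $-x_i$ and $r_i$ by $-r_i$.

For (b), a certificate of a subtree extends to $T$ by keeping the other species absent. Now let $T'$ arise by contracting $m$ towards $u$. Write the rate of $u$ in $T'$ as $\varphi+f$, where $f$ is the sum of the terms that come from the former neighbors of $w$. Put $\varepsilon=1$ if $u$ eats $m$ and $\varepsilon=-1$ otherwise. Put $\sigma=-1$ if $m$ is a turn and $\sigma=1$ otherwise. Add $m$ and $w$ to the core, with $x_w(t)=\sigma x_u(t)$ and $x_m(t)=\varepsilon f(t)$, and define
\[
r_u=\varphi+\varepsilon x_m,\qquad r_m=\varepsilon(\sigma x_w-x_u),\qquad r_w=\sigma(f-\varepsilon x_m).
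\]
In the rates of the other neighbors of $w$, replace $x_u$ by $\sigma x_w$. These coefficients have the signs required by $T$. Along the sequence we have $r_m=r_w=0$, and all other rates are unchanged. In each resident matrix the block on $\{m,w\}$ has determinant one, and its Schur complement is the corresponding resident matrix of $T'$.
\end{proof}

\section{Acyclicity on admissible trees}\label{sec:positive}

The aim of this section is the following result.

\begin{theorem}\label{thm:positive}
If $T$ is admissible, $A\in\cQ(T)$ and $\mathbf b\in\R^N$, then \eqref{eq:lv} has no exclusion cycle.
\end{theorem}

Throughout the section, $\mathbf x(t)$ is an exclusion cycle on a tree. Intervals are intervals of integers, and ``minimal'' and ``maximal'' refer to all times. Species $i$ is \emph{active} at $t$ if $x_i(t)>0$ or $x_i(t-1)>0$. In that case $r_i(t)\le0$. Since $a_{ii}<0$, we have the comparison rule
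\begin{equation}\label{eq:comp}
i\text{ is active at }s\ \text{ and }\ x_i(t)>x_i(s)\quad\Longrightarrow\quad\sum_{j\ne i}a_{ij}x_j(t)>\sum_{j\ne i}a_{ij}x_j(s).
\end{equation}
We say that $x_i$ \emph{arrives} at a value at time $t$ if it takes that value at $t$ but not at $t-1$. Then $i$ is active at $t$. In particular, a nonconstant $x_i$ attains both extreme values at active times. Also, if $s$ is the last active time of $i$ before $t$, then $x_i$ is constant on $[s,t-1]$, and it vanishes there when $s<t-1$.

\subsection{The response of a branch}

Let $m$ be the neighbor of a species $c$ in a given branch at $c$. The \emph{effect} of the branch is $f(t)=a_{cm}x_m(t)$.

\begin{lemma}\label{lem:branch}
The effect of a branch at $c$ has the following properties.
\begin{enumerate}[label={\bf (\alph*)}]
\item Type $\bD$: if $x_c(t)\le x_c(t-1)$, then $f(t)\ge f(t-1)$.
\item Type $\sU\bD$: if $x_c(t)\ge x_c(t-1)$, then $f(t)\le f(t-1)$.
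\item Type $\bU$: if $x_c(t)$ is minimal, then $f(t)$ is maximal.
\item Type $\sD\bU$: if $x_c(t)$ is maximal, then $f(t)$ is minimal.
\item Types $\sD\sD\bU$ and $\sU\sU\bD$: if $x_c(t)$ is minimal, then $f(t)\ge f(t-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the size of the branch, and we may assume that $x_m$ is not constant. Put $e=a_{mc}x_c$, and let $h$ be the total effect of the branches at $m$ that do not contain $c$. For $i=m$, the sum in \eqref{eq:comp} is $e+h$.

In (a) and (b) we know that $e(t)\ge e(t-1)$, and we must show that $x_m(t)\ge x_m(t-1)$. Otherwise $m$ is active at $t$. The branches in $h$ have type $\bD$, so $h(t)\ge h(t-1)$ by (a). This contradicts \eqref{eq:comp}.

In (c) and (d) we know that $e(t)$ is minimal, and we must show that $x_m(t)$ is minimal. Let $s$ be an active time of $m$ at which $x_m$ is minimal. The branches in $h$ have type $\bU$, so $h(s)$ is maximal by (c). Hence $(e+h)(t)\le(e+h)(s)$, and \eqref{eq:comp} gives $x_m(t)\le x_m(s)$.

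For the type $\sD\sD\bU$, the value $e(t)$ is maximal. Suppose that $x_m(t)<x_m(t-1)$, so that $m$ is active at $t$, and let $x_m(s)$ be maximal. Then $h(s)$ is minimal by (d). Thus $(e+h)(s)\le(e+h)(t)$, contrary to \eqref{eq:comp}.

For the type $\sU\sU\bD$, the value $e(t)$ is minimal. Suppose that $x_m(t)>x_m(t-1)$, and let $s$ be the last active time of $m$ before $t$. Since $x_m$ is nondecreasing on $[s,t]$, part (b) gives $h(t)\le h(s)$. Again this contradicts \eqref{eq:comp}.
\end{proof}

\begin{proposition}\label{prop:T12}
If $c$ satisfies \textup{(T1)} or \textup{(T2)}, then $x_c$ is constant.
\end{proposition}
\begin{proof}
Suppose that it is not. In all cases but one, we choose an active time $s$ of $c$ and a time $t$ with $x_c(t)>x_c(s)$ for which Lemma~\ref{lem:branch} gives $f(t)\le f(s)$ for every branch. This contradicts \eqref{eq:comp}.
\begin{itemize}
\item Under (T1), which includes the pair $\{\bD,\bU\}$: $x_c$ arrives at its minimum at $s$, and $t=s-1$.
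\item For $\{\bU,\sD\bU\}$: $x_c$ arrives at its minimum at $s$, and $x_c(t)$ is maximal.
\item For $\{\bD,\sD\bU\}$: $x_c(t)$ is maximal, $x_c(t+1)$ is not, and $s=t+1$.
\item For $\{\sU\bD,\sD\bU\}$: $x_c$ arrives at its maximum at $t$, and $s$ is the last active time before $t$.
\item For $\{\sU\bD,\bU\}$: $x_c(t-1)$ is minimal, $x_c(t)$ is not, and $s$ is the last active time before $t$.
\end{itemize}
For the remaining pair $\{\bD,\sU\bD\}$, let $h$ be the total effect of the branches of type $\sU\bD$. If $x_c(t)\ge x_c(t-1)$, then $h(t)\le h(t-1)$ by Lemma~\ref{lem:branch}(b). If $x_c(t)<x_c(t-1)$, then $h(t)<h(t-1)$ by \eqref{eq:comp} and Lemma~\ref{lem:branch}(a). This is impossible, because $h$ is periodic.
\end{proof}

\subsection{A neighbor with both prey and predators}

Fix $c$, assume that $y=x_c$ is not constant, and let $\cA$ be the set of active times of $c$. Let $v$ be a neighbor of $c$ such that all branches at $v$ not containing $c$ are straight. The prey and predators of $v$ different from $c$ are called \emph{outer}. Put $g=a_{cv}x_v$ and
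\[
F=\frac1{|a_{vc}|}\Big(\sum_{k\text{ outer prey}}|a_{vk}|x_k-\tfrac12|a_{vv}|x_v\Big),\qquad
G=\frac1{|a_{vc}|}\Big(\sum_{k\text{ outer predator}}|a_{vk}|x_k+\tfrac12|a_{vv}|x_v\Big).
\]
With $\beta=b_v/|a_{vc}|$ we then have
\begin{equation}\label{eq:side}
\frac{r_v}{|a_{vc}|}=\begin{cases}\beta+F-G+y,&\text{if $v$ eats $c$},\\ \beta+F-G-y,&\text{if $c$ eats $v$}.\end{cases}
\end{equation}
We record four properties of $F$ and $G$, in which $s<t$.
\begin{enumerate}[label={\bf (P\arabic*)}]
\item If $x_v(t)<x_v(t-1)$, then $F(t)>F(t-1)$.
\item $G(t)$ is minimal if and only if $x_v(t)$ is minimal.
\item Let the outer predators be leaves. If $x_v\ge x_v(s)$ on $[s,t]$, then $G(t)\ge G(s)$, strictly if $x_v(t)>x_v(s)$.
\item Let the outer prey be leaves. If $x_v\le x_v(s)$ on $[s,t]$, then $F(t)\ge F(s)$, strictly if $x_v(t)<x_v(s)$. Moreover, $F$ is minimal whenever $x_v$ is maximal.
\end{enumerate}
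Properties (P1), (P2) and the last assertion of (P4) follow from parts (a), (c) and (d) of Lemma~\ref{lem:branch}. For (P3), a leaf predator $k$ present at $s$ has $b_k+a_{kv}x_v\ge|a_{kk}|x_k(s)>0$ on $[s,t]$. It is therefore not lost in this interval, and $x_k(t)\ge x_k(s)$. For a leaf absent at $s$ this inequality is trivial. The first assertion of (P4) is proved in the same way.

The next lemma compares the extreme values of $g$.

\begin{lemma}\label{lem:extreme}
Assume that the outer prey of $v$ are leaves. If $c$ eats $v$, assume the same of the outer predators. If $g$ is not constant on $\cA$, then there are $\tau,t\in\cA$ with
\[
g(\tau)=\max_{\cA}g,\qquad g(t)=\min_{\cA}g,\qquad y(t)>y(\tau).
\]
If $c$ eats $v$, then $\tau$ may be any maximizer of $g$ on $\cA$.
\end{lemma}
\begin{proof}
Suppose that $v$ eats $c$. Let $x_v$ arrive at its minimum at $\tau$, and let $x_v(t)$ be maximal. Then $r_v(\tau)\le0=r_v(\tau-1)=r_v(t)$. By (P1), (P2) and \eqref{eq:side} we have $y(\tau-1)>y(\tau)$, so $\tau\in\cA$. By (P2), (P4) and \eqref{eq:side} we have $y(t)>y(\tau)$, so $t\in\cA$.

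Suppose that $c$ eats $v$. Let $\tau$ maximize $x_v$ on $\cA$. Then $x_v(\tau)$ is not minimal. Let $t$ be the first time after $\tau$ at which $x_v$ is minimal, so that $v$ is present on $[\tau,t-1]$. We show by induction that $F(s)\ge F(\tau)$ for $s\in[\tau+1,t]$. Let $\mu$ maximize $x_v$ on $[\tau,s-1]$. If $x_v(s)\le x_v(\mu)$, then $F(s)\ge F(\mu)\ge F(\tau)$ by (P4). Otherwise $x_v(s)$ exceeds both $x_v(s-1)$ and $x_v(\tau)$. Then $s\notin\cA$, so $y(s-1)=y(s)=0$, and \eqref{eq:side} and (P3) give
\[
F(s)-F(s-1)=G(s)-G(s-1)>0.
\]
This completes the induction. Now $F(t)\ge F(\tau)$, $G(t)<G(\tau)$ and $r_v(t)\le0=r_v(\tau)$. Hence $y(t)>y(\tau)$, and in particular $t\in\cA$.
\end{proof}

When prey and predators exchange roles, we use a potential instead.

\begin{lemma}\label{lem:potential}
Assume that the outer predators of $v$ are leaves. If $v$ eats $c$, assume the same of the outer prey. Put $\Phi=G+y$ if $c$ eats $v$, and $\Phi=G$ if $v$ eats $c$. Let $s<t$ be consecutive elements of $\cA$, and let $\Delta$ denote the value at $t$ minus the value at $s$. Then
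\begin{equation}\label{eq:potential}
\Delta\Phi\ge\min(0,\Delta y),\qquad\text{and}\qquad\Delta\Phi>\max(0,\Delta y)\quad\text{if }\ \Delta g\,\Delta y>0.
\end{equation}
\end{lemma}
\begin{proof}
First let $t=s+1$, without requiring $s,t\in\cA$. If $\Delta x_v\ge0$, then (P3) gives $\Delta\Phi\ge\Delta y$ when $c$ eats $v$, and $\Delta\Phi\ge0$ when $v$ eats $c$. Both inequalities are strict if $\Delta x_v>0$. If $\Delta x_v<0$, then $\Delta r_v\le0$, and (P1) and \eqref{eq:side} give $\Delta\Phi>0$ when $c$ eats $v$, and $\Delta\Phi>\Delta y$ when $v$ eats $c$. Since $a_{cv}>0$ exactly when $c$ eats $v$, this proves \eqref{eq:potential}.

Now let $t>s+1$. Then $y=0$ on $[s,t-1]$ and $\Delta y=y(t)>0$. By the first paragraph, $\Phi$ is nondecreasing on $[s,t]$, which gives the first inequality. Assume that $\Delta g>0$. If $c$ eats $v$, let $\mu$ minimize $x_v$ on $[s,t-1]$. Then $x_v(t)>x_v(s)\ge x_v(\mu)$, and (P3) gives
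\[
\Phi(t)-y(t)=G(t)>G(\mu)=\Phi(\mu)\ge\Phi(s).
\]
If $v$ eats $c$, let $\mu$ maximize $x_v$ on $[s,t-1]$. Then $x_v(t)<x_v(s)\le x_v(\mu)$, so $v$ is present at $\mu$. By (P2) it is also present at $t$, because $G(t)\ge G(s)$ and $G(s)$ is not minimal. Thus \eqref{eq:side} and (P4) give
\[
\Phi(t)-y(t)=\beta+F(t)>\beta+F(\mu)=\Phi(\mu)\ge\Phi(s).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:T34}
If $c$ satisfies \textup{(T3)} or \textup{(T4)}, then $x_c$ is constant.
\end{proposition}
\begin{proof}
Suppose that $y=x_c$ is not constant. Then it is not constant on $\cA$.

Under (T3), let $h$ be the total effect of the branches at $c$ that do not contain $v$. Suppose that $c$ eats $v$, and let $y(\tau)$ be maximal. Then $h(\tau)$ is minimal by Lemma~\ref{lem:branch}(d). For $s\in\cA$, the inequality $r_c(s)\le0=r_c(\tau)$ gives
\[
g(\tau)-g(s)\ge|a_{cc}|\bigl(y(\tau)-y(s)\bigr).
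\]
So $g$ is not constant on $\cA$, and $\tau$ maximizes it there. Lemma~\ref{lem:extreme} gives $y(t)>y(\tau)$, which is absurd.

Suppose that $v$ eats $c$, and consider consecutive elements of $\cA$. If $\Delta y\le0$, then $\Delta(\Phi-y)\ge0$ by \eqref{eq:potential}. If $\Delta y>0$, then $\Delta h\le0$ by Lemma~\ref{lem:branch}(b). Hence $\Delta g>0$ by \eqref{eq:comp}, and $\Delta(\Phi-y)>0$ by \eqref{eq:potential}. This contradicts periodicity.

Under (T4), let $v,w$ be the neighbors of $c$, and use them as subscripts. In the first alternative, both satisfy the assumptions of Lemma~\ref{lem:extreme} on outer species. Let $\delta_v=\max_{\cA}g_v-\min_{\cA}g_v$, define $\delta_w$ likewise, and assume that $\delta_v\ge\delta_w$. By \eqref{eq:comp}, $\delta_v>0$. For the times given by Lemma~\ref{lem:extreme} for $v$, rule \eqref{eq:comp} yields
\[
0<(g_v+g_w)(t)-(g_v+g_w)(\tau)\le-\delta_v+\delta_w,
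\]
a contradiction.

In the second alternative, Lemma~\ref{lem:potential} applies to both neighbors. Put $\Psi=\Phi_v+\Phi_w-y$. If $\Delta y=0$, then $\Delta\Psi\ge0$. If $\Delta y\ne0$, then $\Delta g_v$ or $\Delta g_w$ has the sign of $\Delta y$, by \eqref{eq:comp}. Therefore
\[
\Delta\Psi>\max(0,\Delta y)+\min(0,\Delta y)-\Delta y=0.
\]
This again contradicts periodicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take a counterexample with as few species as possible, and let $c$ be as in Definition~\ref{def:adm}. By Propositions~\ref{prop:T12} and~\ref{prop:T34}, $x_c$ is constant. After absorbing $x_c$ into the growth rates, we obtain an exclusion cycle on some branch at $c$. In each of the four families, every branch at $c$ is a tree that satisfies (T2) at its species adjacent to $c$. This is a smaller counterexample.
\end{proof}

\section{Cycles on all other trees}\label{sec:negative}

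\subsection{Ten obstructions}

A \emph{leg} at a species is a path of two links that starts there. It is \emph{bent} if its middle species is a turn, and \emph{straight} otherwise. The prey and the predators of a species form its two \emph{sides}, and a leg lies on the side of its middle species. A \emph{fork} is a species with one prey and one predator attached to it.

An \emph{obstruction} is a tree from the table below, or a tree obtained from it by reversing all links of some of the species written in capitals, one after another. In (O2) and (O5) the links $wl$ and $w'l'$ may also be reversed individually. For the first seven rows, the last column describes the resulting family; the species it mentions are distinct.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{7.4cm}p{6cm}}
\hline
(O1)&$z\to H\gets l\gets l'\to H'\gets z'$&a path with two turns at distance $3$\\
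(O2)&$z\to H\gets l\gets w\gets M\gets w'\to l'\to H'\gets z'$&a path with two turns at distance $6$ and no turn midway between them\\
(O3)&$s\to V\to d$, \ $s'\to W\to d'$, \ $V\to W$&two adjacent forks\\
(O4)&$q\to p\to V\gets n\to g$, \ $V\to d$&a straight and a bent leg on one side of a species, and a neighbor on its other side\\
(O5)&$z\to H\gets l\gets w\gets M\gets W$, \ $s\to W\to d$&a path from a fork with a turn at distance $4$\\
(O6)&$q\to p\to V\gets n\to g$, \ $W\to V$, \ $s\to W\to d$&a straight and a bent leg on one side of a species, and an adjacent fork\\
(O7)&$s\to V\to d$, \ $s'\to W\to d'$, \ $V\to M\gets W$, \ $k\to M$&a species adjacent to two forks and to a third species\\
(O8)&$q\to p\to V\to d$, \ $W\to c\to V$, \ $s\to W\to e$&\\
(O9)&$n\to V\to p\to q$, \ $V\to c\to W$, \ $s\to W\to e$&\\
(O10)&$q\to p\to V\to d$, \ $W\to M\to V$, \ $s\to W\to e\to g$&\\
\hline
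\end{tabular}
\end{center}

Reversal of all links exchanges the families (O8) and (O9) and preserves each of the others.

\begin{proposition}\label{prop:obstructions}
Every obstruction has a certificate.
\end{proposition}
\begin{proof}
Appendix~\ref{sec:app} gives certificates for the ten displayed trees, with the capital letters as core species. By Lemma~\ref{lem:reduce}(a), it remains to reverse the link $wl$ in (O2) and (O5); the link $w'l'$ is handled in the same way. In both certificates,
\[
r_l=w-1-H,\qquad r_z=-H,\qquad r_H=l+z-\kappa
\]
for a constant $\kappa$, where each letter also denotes an abundance. Put $\tilde l=z$, $\tilde z=l$ and $\tilde H=H-w+1$. The three rates become
\[
r_{\tilde l}=1-w-\tilde H,\qquad r_{\tilde z}=-\tilde H,\qquad r_{\tilde H}=\tilde l+\tilde z-\kappa.
\]
In $r_w$ we replace $-l$ by $\tilde l-\kappa$, which has the same values along the sequence. Now $w$ eats $\tilde l$. The matchings in Appendix~\ref{sec:app} still prove nonsingularity, with $\tilde H$ matched to the resident one of $\tilde l,\tilde z$ when only one is resident.
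\end{proof}

\subsection{Trees without obstructions}

\begin{theorem}\label{thm:structure}
A tree that does not reduce to an obstruction is admissible.
\end{theorem}
\begin{proof}
\emph{Step 1: two turns of a path are at distance $1$, $2$ or $4$.} Let $v_0$ and $v_k$ be turns of a path $v_{-1},v_0,\ldots,v_{k+1}$. If $k\ge5$, pass to this path and contract $v_2$ towards $v_1$. Only the link $v_3v_4$ can be reversed, so both turns survive and their distance becomes $k-2$. Hence every $k\notin\{1,2,4\}$ reduces to $3$ or $6$. The first case is (O1). The second gives (O1) if $v_3$ is a turn, and (O2) otherwise.

\emph{Step 2: choice of a root.} When the tree is rooted at $c$, call a species $m\ne c$ a turn if it is a turn between its parent and one of its children. Call it a fork if its children include both a prey and a predator. Every fork is a turn. Let $\rho(c)$ be the greatest depth of a turn, or $0$ if there is none. Choose $c$ so that $\rho=\rho(c)$ is minimal.

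Suppose that $\rho\ge1$. Let $m$ be a turn at depth $\rho$, and let $c'$ be the neighbor of $c$ in the branch of $m$. With root $c'$, the turns inside this branch have depth at most $\rho-1$. Since $\rho(c')\ge\rho$, there is a turn $m'$ for the root $c'$ outside this branch, at distance at least $\rho-1$ from $c$. Either $m'=c$ or $m'$ is also a turn for the root $c$, so this distance is at most $\rho$. Thus $m$ and $m'$ are turns of one path, at distance $2\rho-1$ or $2\rho$. By Step~1 we have $\rho\le2$, and if $\rho=2$, then two different branches at $c$ contain turns at depth $2$.

\emph{Step 3: $\rho=2$.} Consider a branch at $c$, and let $m$ be its species at depth $1$. Some other branch has a turn at depth $2$. Hence $m$ is not a turn, by (O1), and no child of $m$ is a fork, by (O5). If no child of $m$ is a turn, the branch is straight. Otherwise some child of $m$ lies on a bent leg at $m$. All children of $m$ are on one side of $m$ and $c$ is on the other, so by (O4) no child lies on a straight leg at $m$. The branch then has type $\sD\sD\bU$ or $\sU\sU\bD$. Thus (T1) holds.

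\emph{Step 4: any root $c$ with $\rho(c)\le1$ and no fork satisfies \textup{(T2)}.} Every branch at $c$ has one of the four types in (T2). If $c$ has a straight and a bent leg on the same side, then its other side is empty by (O4), and two types suffice. Otherwise one type suffices for each side.

\emph{Step 5: $\rho=1$ and there is exactly one fork $v$.} By (O3), the neighbors of $c$ other than $v$ are all on one side of $c$. If none of them is a turn, Step~4 applies to the root $v$. So let one of them, $w$, be a turn. By (O6), none of them lies on a straight leg at $c$. Reversal of all links preserves both the hypothesis and the conclusion of the theorem. We may therefore assume that all branches at $c$ not containing $v$ have type $\sD\bU$.

If $v$ eats $c$, then the branch at $v$ containing $c$ has type $\sD\sD\bU$, and (T1) holds at $v$. Suppose that $c$ eats $v$. Then $v\to c\gets w$ is a bent leg at $v$. Since $v$ has a prey, (O4) shows that the other predators of $v$ are leaves. If the prey of $v$ are leaves too, (T3) holds.

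Otherwise we have links $q\to p\to v\to d$ with $d\ne c$. Let $g\ne c$ be a predator of $w$. Suppose that there is a species $k$ which is a predator of $g$ or a third prey of $c$. Pass to the subtree on $\{q,p,v,d,c,w,g,k\}$ and contract $w$ towards $g$. Since $w$ is a turn, the remaining links of $c$ are reversed, and we obtain the leg $v\gets g\to k$. Together with $q\to p\to v\to d$, this is (O4). So the only neighbors of $c$ are $v$ and $w$, and the children of $w$ are leaves. Thus (T4) holds.

\emph{Step 6: $\rho=1$ and there are two forks.} By (O7), they are the only neighbors of $c$. The branches at them that do not contain $c$ are straight. At a predator of $c$, those of type $\bD$ are leaves, by (O8). At a prey of $c$, those of type $\bU$ are leaves, by (O9). A branch of type $\bU$ at a predator of $c$ and a branch of type $\bD$ at a prey of $c$, neither of them a leaf, would give (O10) with the links of $M$ reversed. Thus (T4) holds.
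\end{proof}

\section{Food webs with loops}\label{sec:loops}

In this section we name equilibria by their supports. In the first proof we omit the species that are present throughout the cycle.

\begin{proposition}\label{prop:loops}
A connected, qualitatively acyclic web with a loop is the triangle or the diamond.
\end{proposition}
\begin{proof}
We exclude three kinds of subwebs by means of Lemma~\ref{lem:perturb}.

\emph{(a) A loop with at least three links that point the same way round.} Traverse the loop against these links. Of the off-diagonal entries, keep only the $a_{ji}$ for which $j$ follows $i$. Then $n\ge3$ of them are negative. If $a_{ji}$ is positive, take $r_j=1+x_i-x_j$ and keep $j$ present. Denote the abundances of the other $n$ species by $y_1,\ldots,y_n$ in cyclic order. After elimination of the former species, we can arrange that the latter have the rates $1-y_k-2y_{k-1}$. Then $\{k\}\Rightarrow\{k-1\}$ for all $k$ modulo $n$, as in \cite{ML}. The resident matrices are triangular after reordering, with diagonal entries $-1$.

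\emph{(b) Two predators $p_1,p_2$ that share two prey $n_1,n_2$.} For $\{i,j\}=\{1,2\}$, take
\[
r_{n_i}=2-2p_i-p_j,\qquad r_{p_i}=2n_i+n_j-2.
\]
Both abundances equal $1$ at $\{n_i,p_i\}$ and $2$ at $\{n_j,p_i\}$. The resident matrices are nonsingular, and
\[
\{n_1,p_1\}\Rightarrow\{n_2,p_1\}\Rightarrow\{n_2,p_2\}\Rightarrow\{n_1,p_2\}\Rightarrow\{n_1,p_1\}.
\]

\emph{(c) The triangle or the diamond, with a further species $e$ linked to one of its species $v$.} Keep the entries of one direction round the loop, as in (a), choosing a direction with exactly two negative entries. If $v$ eats $e$, put $w=v$. If $e$ eats $v$, choose $w\ne v$ on the loop so that one negative entry lies on the way from $w$ to $v$ and the other on the way from $v$ to $w$.

For a species $j$ of the loop with predecessor $i$, take $r_j=b_j\pm x_i-x_j$ if $j\ne w$, and $r_j=b_j\pm4x_i-3x_j$ if $j=w$, with the signs prescribed by the web. If $v$ eats $e$, add $4x_e$ to $r_v$ and take $r_e=b_e-x_v-2x_e$. If $e$ eats $v$, add $-x_e$ to $r_v$ and take $r_e=b_e+x_v-x_e$. Choose the $b_j$ of the loop species $j\ne w$ successively so large that these species stay present. After their elimination, suitable $b_w$ and $b_e$ give in both cases
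\[
r_w=-3+x_w+4x_e,\qquad r_e=2-x_w-2x_e.
\]
We obtain the cycle $\varnothing\Rightarrow\{e\}\Rightarrow\{w\}\Rightarrow\varnothing$, with $x_e=1$ at $\{e\}$ and $x_w=3$ at $\{w\}$. The eliminated block is triangular with diagonal entries $-1$, and the Schur complements are $-2$ and $1$. So the resident matrices are nonsingular.

By (a) and (b), every loop of the web is a triangle or a diamond. By (c) and connectedness, such a loop contains all species. A diamond with an additional link would contain a shorter loop, which misses a species. So there is no additional link.
\end{proof}

\begin{proposition}\label{prop:small}
The triangle and the diamond are qualitatively acyclic.
\end{proposition}
\begin{proof}
Suppose that $\IG$ has a cycle. Deleting any species leaves an admissible tree, so every species is present somewhere on the cycle. It is either present throughout, or it \emph{varies}, that is, it both enters and is lost.

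For each varying $i$, choose an equilibrium $\mathbf y^i$ of the cycle at which $i$ is lost. Its support contains no loop. Some species $j$ enters along the next edge, since otherwise both ends of that edge would be saturated for $\supp\mathbf y^i$, contrary to Proposition~\ref{prop:known}(a). As $r_j(\mathbf y^i)>0>r_i(\mathbf y^i)$, we have $j\ne i$. Hence $\mathbf y^i$ has at most $N-2$ species. If only $i$ and $j$ varied, both would be absent at $\mathbf y^i$ and at $\mathbf y^j$. These equilibria would then coincide, although $r_j$ has opposite signs at them. So at least three species vary. Note also that $b_R>0$ if $R$ varies, and $b_P<0$ if $P$ varies.

In the triangle all species vary, and $\{P\}$ is not an equilibrium. Hence $\mathbf y^R=\{C\}$ and $b_C>0$. But $\mathbf y^C$ is $\varnothing$ or $\{R\}$, where $r_C\ge b_C>0$. This is a contradiction. For the diamond there are three cases.

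\emph{Case 1: $R,C_1,C_2$ vary.} Let $\pi$ be the minimum of $x_P$ on the cycle. Whether or not $P$ varies, $x_P=\pi$ at every equilibrium of the cycle that contains neither $C_1$ nor $C_2$. Let $\{i,j\}=\{1,2\}$. If $C_i$ is present without $R$ somewhere on the cycle, then $b_{C_i}+a_{C_iP}\pi>0$. Therefore $x_P>\pi$ at $\mathbf y^{C_i}$, and so $\mathbf y^{C_i}=\{C_j,P\}$. Since $b_R>0$, some $C_i$ is present at $\mathbf y^R$. Applying the observation twice, we find that $\{C_1,P\}$ and $\{C_2,P\}$ are both saturated for $\{C_1,C_2,P\}$. This contradicts Proposition~\ref{prop:known}(a).

\emph{Case 2: $R$ is present throughout.} Then $b_P<0$, so $\mathbf y^{C_1}$ is $\{R\}$ or $\{R,C_2\}$. No equilibrium has a larger $x_R$ or a smaller $x_P$ than $\{R\}$. Since $C_1$ enters somewhere, its rate at $\{R\}$ is positive. Thus $\mathbf y^{C_1}=\{R,C_2\}$, and similarly $\mathbf y^{C_2}=\{R,C_1\}$. Both are saturated for $\{R,C_1,C_2\}$, which is impossible.

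\emph{Case 3: one consumer, say $C_2$, is present throughout.} It is present at $\mathbf y^R$, so $b_{C_2}>0$ and $\{C_2\}$ is an equilibrium. The abundance of $C_2$ at $\mathbf y^P$ is at least its abundance at $\{C_2\}$. Hence $r_P(\{C_2\})\le r_P(\mathbf y^P)<0$, and by Proposition~\ref{prop:known}(a) there is no equilibrium $\{C_2,P\}$. Consequently $P$ is absent at $\mathbf y^{C_1}$, which gives $b_{C_1}<0$. The only equilibrium of the cycle without $R$ is then $\{C_2\}$. But $R$ cannot both be lost at this equilibrium and enter from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:positive} and Proposition~\ref{prop:known}(c). Since $\IG\subseteq\WG$, admissible trees are qualitatively acyclic. Any other tree reduces to an obstruction by Theorem~\ref{thm:structure}, so it has a certificate by Proposition~\ref{prop:obstructions} and Lemma~\ref{lem:reduce}. By Lemma~\ref{lem:cert} it is not qualitatively acyclic, and Proposition~\ref{prop:known}(b) gives part (b). Propositions~\ref{prop:loops} and~\ref{prop:small} settle connected webs with loops, and Lemma~\ref{lem:perturb}(b) passes to arbitrary webs.
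\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Neither the triangle nor the diamond has two levels. In a web with two levels every inner species of a path is a turn, so a path through six species is (O1). A tree without such a path has a species within distance two of all others. The branches at this species have type $\sD\bU$ or $\sU\bD$, so (T2) holds.

(b) A subdivision of an hourglass is an hourglass and satisfies (T1). Conversely, a loop can be subdivided until it has five species. In a tree that is not an hourglass, the argument of Step~2 in the proof of Theorem~\ref{thm:structure} gives a path with two turns. A subdivision moves them to distance at least five, and it reduces to an obstruction by Step~1.

(c) The list in Theorem~\ref{thm:main} is invariant under reversal.

(d) Every obstruction has at least six species, and (O1), (O3) and (O4) have exactly six.
\end{proof}

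\begin{remark}
The sufficiency part of Theorem~\ref{thm:main} applies in particular when consumers are required to have negative growth rates. The necessity part uses growth rates of both signs, so it allows consumers with food outside the web. Under the sign restriction further webs may exclude cycles, and we do not classify them. For webs with loops our statements concern the invasion graph only. We do not claim that the triangle and the diamond have gradient dynamics.
\end{remark}

\appendix

\section{Certificates for the ten obstructions}\label{sec:app}

Each entry gives the values of a species over one period, $t=1,2,\ldots$, followed by its rate. Capital letters denote core species. Conditions (i) and (ii) of Definition~\ref{def:cert} are verified by substitution. For example, in (O4) the rate $2+2q-V$ of $p$ vanishes at $t=1,2$, and it equals $-1$ at $t=3$, where $p$ is lost.

For condition (iii), let $I$ be the set of residents. Since there is no loop,
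\[
\det(-A_I)=\sum_{\mathcal M}\ \prod_{ij\in\mathcal M}|a_{ij}a_{ji}|\prod_{i\in I\text{ unmatched}}|a_{ii}|,
\]
where $\mathcal M$ runs over the matchings of the subweb on $I$. It is therefore enough to give, at each time, a matching of residents that covers those with $a_{ii}=0$.

\medskip\noindent\textbf{(O1)}
\[
\begin{array}{ll@{\qquad}ll}
l=(0,0,1,1),&2l'-1-H;&l'=(0,1,1,0),&1-2l-H';\\
z=(1,1,0,0),&-H;&z'=(1,0,0,1),&-H';\\
H=(0,0,1,-1),&l+z-1;&H'=(0,1,-1,0),&l'+z'-1.
\end{array}
\]
Match each of $H,H'$ with its resident neighbor.

\medskip\noindent\textbf{(O2)}
\[
\begin{array}{ll@{\qquad}ll}
w=(0,0,6,1,1,2),&10+M-l-w;&l=(12,0,0,8,8,12),&w-1-H;\\
z=(0,12,12,4,4,0),&-H;&H=(-1,0,0,0,0,1),&l+z-12;\\
M=(1,1,-4,-1,-1,4),&w'-w-M.&&
\end{array}
\]
The primed sequences are the unprimed ones shifted by three steps. Their rates are obtained by adding primes and replacing $M$ by $-M$. If both $l$ and $z$ are resident, use $Hz$ and $wl$. Otherwise match $H$ with its resident neighbor. Do the same on the primed side.

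\medskip\noindent\textbf{(O3)}
\[
\begin{array}{ll@{\qquad}ll}
V=(1,2,-1,-2),&5s-5d-V-2W;&W=(2,-1,-2,1),&5s'-5d'+2V-W;\\
s=(1,0,0,0),&3-2V-s;&s'=(0,0,0,1),&3-2W-s';\\
d=(0,0,1,0),&3+2V-d;&d'=(0,1,0,0),&3+2W-d'.
\end{array}
\]
All diagonal entries are negative.

\medskip\noindent\textbf{(O4)}
\[
\begin{array}{ll@{\qquad}ll}
V=(4,2,3,0),&p+n-d-1;&d=(0,1,2,0),&V-1-d;\\
p=(1,2,0,0),&2+2q-V;&q=(1,0,0,0),&3-2p-q;\\
n=(0,0,3,1),&3-V-g;&g=(0,0,0,3),&4n-1-g.
\end{array}
\]
Use $Vp$ at $t=1,2$, and $Vn$ at $t=3,4$.

\medskip\noindent\textbf{(O5)}
\[
\begin{array}{ll@{\qquad}ll}
w=(0,0,32,1,2),&15+M-l;&l=(22,0,0,15,22),&w-1-H;\\
z=(0,22,22,7,0),&-H;&H=(-1,0,0,0,1),&l+z-22;\\
M=(6,6,-15,0,7),&W-w-M;&W=(6,6,17,1,9),&s-d-M;\\
s=(10,10,0,0,7),&16-W-s;&d=(4,4,15,0,0),&W-2-d.
\end{array}
\]
The five matchings are $\{Hl,Ws\}$, $\{Hz,Ws\}$, $\{Hz,wM,Wd\}$, $\{Hz,wl,MW\}$, $\{Hl,wM,Ws\}$.

\medskip\noindent\textbf{(O6)}
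\[
\begin{array}{ll@{\qquad}ll}
V=(4,0,3,-41,0),&p+n+W-22;&W=(8,7,6,21,0),&s-d-V-W;\\
s=(12,13,14,0,0),&20-W-s;&d=(0,6,5,20,0),&W-1-d;\\
p=(14,15,0,0,21),&4q-V;&q=(1,0,0,0,0),&29-2p-q;\\
n=(0,0,16,1,1),&3-V-g;&g=(0,0,0,44,3),&n-1.
\end{array}
\]
The five matchings are $\{Vp\}$, $\{Vp\}$, $\{Vn\}$, $\{VW,ng\}$, $\{Vp,ng\}$.

\medskip\noindent\textbf{(O7)}
\[
\begin{array}{ll@{\qquad}ll}
M=(0,2,-7,-109),&V+W+9k-9;&k=(1,0,0,0),&1-M-k;\\
V=(0,5,7,2),&7s-107d-M-V;&W=(0,4,2,7),&3s'-17d'-M-W;\\
s=(0,1,0,0),&6-V-s;&s'=(0,2,4,0),&6-W-s';\\
d=(0,0,0,1),&V-1-d;&d'=(0,0,1,6),&W-1-d'.
\end{array}
\]
Use $MV$ at all times.

\medskip\noindent\textbf{(O8)}
\[
\begin{array}{ll@{\qquad}ll}
V=(54,2,2,3,0),&p+c-d-35;&W=(26,26,0,13,8),&25+s-e-c;\\
p=(35,36,11,0,0),&2+52q-V;&q=(1,0,0,0,0),&71-2p-q;\\
d=(0,1,1,2,0),&V-1-d;&c=(0,0,25,37,35),&27+W-V-c;\\
s=(0,0,0,12,17),&25-W-s;&e=(25,25,0,0,7),&W-1-e.
\end{array}
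\]
Use $\{Vp,We\}$ at $t=1,2$, then $\{Vp,Wc\}$ at $t=3$, and $\{Vc,Ws\}$ at $t=4,5$.

\medskip\noindent\textbf{(O9)}
\[
\begin{array}{ll@{\qquad}ll}
V=(0,47,1,1,87),&1+n-p-c;&W=(2,10,0,5,5),&c+s-e-4;\\
p=(0,0,82,86,1),&V-1-86q;&q=(0,0,0,0,1),&2p-1-q;\\
n=(0,39,85,85,0),&86-V-n;&c=(1,40,4,0,0),&3+V-W-c;\\
s=(7,0,0,4,4),&9-W-s;&e=(4,36,0,0,0),&4W-4-e.
\end{array}
\]
Use $\{Vc,We\}$ at $t=1,2$, then $\{Vp,Wc\}$ at $t=3$, and $\{Vp,Ws\}$ at $t=4,5$.

\medskip\noindent\textbf{(O10)}
\[
\begin{array}{ll@{\qquad}ll}
V=(19,2,3,0),&p+M-2d-3;&W=(16,0,8,1),&s-e-M;\\
p=(4,5,0,0),&2+17q-V;&q=(1,0,0,0),&9-2p-q;\\
e=(1,0,0,11),&W-1-15g;&g=(1,0,0,0),&2e-1-g;\\
d=(0,1,2,0),&V-1-d;&s=(0,0,7,14),&15-W-s;\\
M=(-1,0,7,3),&2+W-V-M.&&
\end{array}
\]
The four matchings are $\{Vp,We\}$, $\{Vp,WM\}$, $\{VM,Ws\}$, $\{VM,We\}$.

\end{document}
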